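\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[Computing Ramsey numbers below $\omega^\omega$]{On the computation of closed and topological Ramsey numbers below $\omega^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the closed, the topological and the classical ordinal Ramsey numbers $R^{cl}(\alpha,k)$, $R^{top}(\alpha,k)$ and $R(\alpha,k)$ for every ordinal $\alpha<\omega^\omega$ and every integer $k\geq 2$. This answers a question of Caicedo and Hilton. We also prove that
\[ R^{top}(\omega\cdot 2,3)=\omega^2\cdot 4+1. \]
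This number was previously known to lie between $\omega^2\cdot 3$ and $\omega^3\cdot 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The partition calculus of ordinals goes back to Erd\H os and Rado \cite{ER56}, and its topological form for countable spaces to Baumgartner \cite{Bau86}. Caicedo and Hilton \cite{CH17} introduced the corresponding Ramsey numbers and proved that they are countable when one argument is countable and the other is finite. The present paper shows how to compute these numbers below $\omega^\omega$. We begin with the definitions.

Ordinals carry the order topology and their subsets carry the subspace topology. A set of ordinals is an \emph{order copy} of $\alpha$ if it is order-isomorphic to $\alpha$, and a \emph{topological copy} of $\alpha$ if it is homeomorphic to $\alpha$. It is a \emph{closed copy} of $\alpha$ if a single map witnesses both. We refer to these three kinds of copies by a symbol $*\in\{ord,top,cl\}$.

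A \emph{coloring} of a set assigns red or blue to each of its two-element subsets. A subset is red, or blue, if all its pairs are. We write $\gamma\rightarrow_*(\alpha,k)^2$ if every coloring of $\gamma$ has a red $*$-copy of $\alpha$ or a blue set of size $k$. The least such $\gamma$ is $R^*(\alpha,k)$. Thus $R^{ord}(\alpha,k)$ is the classical ordinal Ramsey number $R(\alpha,k)$.

Few closed Ramsey numbers are known exactly. The values
\[ R^{cl}(\omega+1,k+1)=\omega^k+1\quad\text{and}\quad R^{cl}(\omega+2,3)=\omega^2\cdot2+\omega+2 \]
are found in \cite{CH17}, and Mermelstein \cite{Mer19,Mer20} obtained $R^{cl}(\omega\cdot2,3)=\omega^3\cdot2$ and $R^{cl}(\omega^2,3)=\omega^6$. Kaya and Sa\u{g}lam \cite{KS21} determined the leading term of $R^{cl}(\omega+n,3)$. More recently, Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite{DGKST26} placed $R^{cl}(\omega\cdot n+1,3)$ between $\omega^4$ and $\omega^5$ for $n\geq2$.

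In the classical setting, Haddad and Sabbagh \cite{HS69} and Milner \cite{Mil71} reduced the computation of $R(\alpha,k)$ to finite problems for several classes of ordinals $\alpha<\omega^\omega$. Caicedo and Hilton \cite[Section 11]{CH17} asked whether there is such a reduction for closed Ramsey numbers, even for $\alpha<\omega^2$. Our first theorem provides one throughout $\omega^\omega$.

\begin{theorem}\label{thm-algorithm}
There is an algorithm which, given the Cantor normal form of an ordinal $\alpha<\omega^\omega$ and an integer $k\geq2$, returns the Cantor normal forms of $R^{cl}(\alpha,k)$, $R^{top}(\alpha,k)$ and $R(\alpha,k)$.
\end{theorem}

Deciding each relation $\gamma\rightarrow_*(\alpha,k)^2$ is only part of the task. As Mermelstein's values show, the answer may be a limit ordinal, and then infinitely many negative relations have to be verified. Moreover, the search needs a starting point below $\omega^\omega$, which the bounds in \cite{CH17} supply only for $\alpha<\omega^2$.

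The algorithm is far too slow for practical use. In small cases, however, the finite problem can be solved by hand. We do this for the least ordinal $\alpha$ for which $R^{top}(\alpha,3)$ is infinite and was not known. The best previous bounds were as follows.

\begin{fact}[\cite{CH17,Mer19}]
$\omega^2\cdot3\leq R^{top}(\omega\cdot2,3)\leq\omega^3\cdot2$.
\end{fact}

\begin{theorem}\label{thm-value}
$R^{top}(\omega\cdot2,3)=\omega^2\cdot4+1$.
\end{theorem}

In particular, the topological and the closed Ramsey numbers of the pair $(\omega\cdot 2,3)$ have different leading exponents. The plan of the paper is the following.

In Section 2, we represent ordinals as forests of finite sets and introduce canonical colorings and canonical maps.

In Section 3, we show that each partition relation under consideration is equivalent to a statement about two explicit finite forests.

In Section 4, we deal with limit ordinals and with the starting point of the search, and then prove Theorem \ref{thm-algorithm}.

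In Sections 5 and 6, we prove the two inequalities that make up Theorem \ref{thm-value}.

\section{Preliminaries}

\subsection{Ordinals as forests}
Coding ordinals by finite sets of integers is an old device, see \cite{Spe57}. It was applied to topological partition relations by Pi\~na \cite{Pin15}.

We list a finite set $s\subseteq\omega$ as $s(0)<s(1)<\cdots$. We write $s<t$ if every element of $s$ is smaller than every element of $t$, and $s\sqsubset t$ if $s$ is a proper initial segment of $t$. Let $T_n=\{s\subseteq\omega:|s|\leq n\}$. Order $T_n$ by putting $t\prec s$ if either $s\sqsubset t$, or $t$ has the smaller entry at the first index where both are defined and differ.

Let $\omega\leq\gamma<\omega^\omega$, and write $\gamma=\omega^{n_1}+\dots+\omega^{n_r}$ with $n_1\geq\dots\geq n_r$. We call $n_1$ the \emph{height} of $\gamma$. Set
\[ F(\gamma)=\{(i,s):1\leq i\leq r,\ s\in T_{n_i}\}\setminus\{(r,\emptyset)\}, \]
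ordered first by $i$ and then by $\prec$. We call $(r,\emptyset)$ the \emph{missing root}. A point $x=(i,s)$ lies in the $i$-th \emph{tree}, has \emph{support} $\supp x=s$ and has \emph{size} $|s|$. We write $x(a)$ for $s(a)$. A \emph{level} consists of all points of a given size in a given tree.

For points in the same tree, $x\sqsubset y$ means $\supp x\sqsubset\supp y$. If in addition the sizes differ by one, then $y$ is a \emph{child} of $x$. The \emph{cone} of $x$ is $\{x\}\cup\{y:x\sqsubset y\}$. For $x$ of size $a$, put
\[ U_m(x)=\{x\}\cup\{y: x\sqsubset y\text{ and }y(a)\geq m\}. \]
For $H\subseteq\omega$, let $F(\gamma,H)$ be the set of points whose support is contained in $H$. In particular, $F(\gamma,m)$ is finite for every integer $m=\{0,\dots,m-1\}$.

\begin{lemma}\label{lem-forest}
The order type of $F(\gamma)$ is $\gamma$, and the sets $U_m(x)$ form a neighborhood base at $x$. If $H$ is infinite, then its increasing enumeration induces a map from $F(\gamma)$ onto $F(\gamma,H)$ that is both an order-isomorphism and a homeomorphism.
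\end{lemma}

\begin{proof}
Put the missing root back for the moment. The cone of a point $x$ with children consists of the cones of its children, arranged in type $\omega$, followed by $x$. By induction, $T_n$ has type $\omega^n+1$ for $n\geq1$, while $T_0$ is a single point. Hence the whole forest has type $\gamma+1$, and the missing root is its last point.

The set of points preceding a cone is empty or has a largest element, so cones are open. If $x$ has no children, its cone is $\{x\}$. Otherwise $x$ is the supremum of its children and, for large $m$, the set $U_m(x)$ is the interval $(z,x]$, where $z$ is the child with last entry $m-1$. This proves the claim about neighborhoods. Finally, the enumeration $h$ of $H$ preserves the order and carries $U_m(x)$ onto $U_{h(m)}(h(x))\cap F(\gamma,H)$.
\end{proof}

From now on, we identify $\gamma$ with $F(\gamma)$. Note that each tree is clopen.

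\subsection{Canonical colorings and canonical maps}
Two tuples of points have the same \emph{type} if their corresponding terms lie in the same trees and some increasing bijection between the unions of their supports carries one tuple to the other. The type of a tuple is determined by the types of its pairs of terms. If $\gamma$ has height $N$, then every $m$-tuple in $F(\gamma)$ has the type of a tuple in $F(\gamma,mN)$.

A coloring of $F(\gamma,H)$ is \emph{canonical} if the color of $\{x,y\}$ depends only on the type of $(x,y)$. A map $e:F(\alpha,H)\rightarrow F(\gamma)$ is \emph{canonical} if the type of $(e(x),e(y))$ depends only on the type of $(x,y)$, where $x=y$ is allowed. In particular, a canonical map sends each level into a single level.

The first notion is the one behind the classical reductions. It differs from the canonical colorings of \cite{Mer19} in that finitely many data determine the color of every pair. The use of canonical maps to obtain decision procedures is due to Bodirsky, Pinsker and Tsankov \cite{BPT13}.

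A \emph{$*$-embedding} is a map witnessing that its image is a $*$-copy of its domain.

\begin{lemma}\label{lem-canon}
Let $\omega\leq\alpha,\gamma<\omega^\omega$.
\begin{itemize}
\item[(a)] Every coloring of $F(\gamma)$ is canonical on $F(\gamma,H)$ for some infinite $H$.
\item[(b)] Every $*$-copy of $\alpha$ in $F(\gamma)$ contains the image of a canonical $*$-embedding of $F(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a type of pairs whose supports have a union of size $m$. Each $m$-element subset of $\omega$ is this union for exactly one pair of that type. There are finitely many types of pairs. So, by Ramsey's theorem, any function on pairs with finitely many values depends only on the type once the supports are restricted to a suitable infinite $H$.

For (a), apply this to the coloring. For (b), take a $*$-embedding $e$ onto the given copy and apply it to the function sending $(x,y)$ to the type of $(e(x),e(y))$. Then compose $e$ with the map of Lemma \ref{lem-forest}.
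\end{proof}

By Lemmas \ref{lem-forest} and \ref{lem-canon}(a), the relation $\gamma\rightarrow_*(\alpha,k)^2$ needs to be tested only on canonical colorings.

\section{A finite criterion}

There are finitely many canonical colorings of $F(\gamma)$, and it is easy to test one for blue sets of size $k$. Our task in this section is to recognize red copies of $\alpha$ from a finite part. Fix infinite ordinals $\alpha,\gamma<\omega^\omega$, of heights $n$ and $N$ respectively. We need three definitions.

For points $x$ and $y$, let $y\res x$ be the set of those elements of $\supp y$ that are less than or equal to some element of $\supp x$. We say that $y$ and $y'$ \emph{agree over} $x$ if they lie in the same level and $y\res x=y'\res x$. In this case $(x,y)$ and $(x,y')$ have the same type. For fixed $x$, this is an equivalence relation with finitely many classes.

A pair $(y,y')$ is a \emph{split pair with stem} $(i,s)$ if $y=(i,s\cup p)$ and $y'=(i,s\cup p')$, where $s<p<p'$ and $|p|=|p'|>0$. The stem is a point of the forest or the missing root.

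A pair $(z,z')$ \emph{branches at} $w$ if $z$ and $z'$ lie in the cones of two different children of $w$.

Consider the following conditions on a map $e:F(\alpha,H)\rightarrow F(\gamma)$.
\begin{itemize}
\item[(E1)] If $y$ and $y'$ agree over $x$, then $e(y)$ and $e(y')$ agree over $e(x)$.
\item[(E2)] If $(y,y')$ is a split pair whose stem is a point $x$ of the forest, then $(e(y),e(y'))$ branches at $e(x)$.
\item[(E3)] If $(y,y')$ is a split pair whose stem is the missing root and $\supp x<\supp y$, then $(e(y),e(y'))$ does not branch at $e(x)$.
\end{itemize}
Each of them concerns only the type of a triple and the type of its image.

\begin{lemma}\label{lem-conditions}
Let $e:F(\alpha)\rightarrow F(\gamma)$ be canonical and injective. Then
\begin{itemize}
\item[(a)] $e$ satisfies \textup{(E1)};
\item[(b)] $e$ is continuous if and only if it satisfies \textup{(E2)};
\item[(c)] $e$ is a homeomorphism onto its image if and only if it satisfies \textup{(E2)} and \textup{(E3)}.
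\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $y\neq y'$ agree over $x$, and put $s=y\res x$. Choose points $y_0,y_1,\dots$ in the level of $y$ with supports $s\cup p_a$, where $p_0<p_1<\cdots$ all lie above the supports of $x$, $y$ and $y'$. These points agree with $y$ over $x$. Since $e$ is canonical, the images of $y,y',y_0,y_1,\dots$ lie in one level, and their restrictions to $e(x)$ have a common size $c$.

By the pigeonhole principle, $e(y_a)\res e(x)=e(y_b)\res e(x)$ for some $a<b$. That is, $e(y_a)$ and $e(y_b)$ have the same first $c$ entries. Both $(y,y_b)$ and $(y',y_b)$ have the type of $(y_a,y_b)$. Hence $e(y)$ and $e(y')$ also have these first $c$ entries, as required.

For the other parts, call $(y_a)_{a<\omega}$ a \emph{split sequence} if the pairs $(y_a,y_b)$ with $a<b$ are split pairs with a common stem. Such a sequence converges to its stem, unless the stem is the missing root, in which case it has no accumulation point. Every split pair extends to a split sequence. Moreover, every infinite set of points contains a split sequence. Indeed, pass to a single level and take a longest $s$ that is an initial segment of infinitely many of the supports. Among these supports, each value of the entry following $s$ occurs only finitely often, so we can thin out.

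Let $x$ be a point and let $(y_a)$ be a split sequence whose entries beyond the stem all lie above $\supp x$. The triples $(x,y_a,y_b)$ with $a<b$ have a single type, and therefore so do their images. It follows that
\begin{equation}\label{eq-converge}
e(y_a)\text{ converges to }e(x)\quad\Longleftrightarrow\quad (e(y_0),e(y_1))\text{ branches at }e(x).
\end{equation}
To see this, note that a sequence of distinct points converging to $e(x)$ contains a pair that branches at $e(x)$. Conversely, points in the cones of pairwise different children of $e(x)$ converge to $e(x)$.

Every sequence of distinct points converging to $x$ has a split subsequence with stem $x$. Thus (b) follows from \eqref{eq-converge}.

For (c), assume that $e$ is continuous. Its inverse fails to be continuous exactly when there are a point $x$ and a sequence $(y_a)$ avoiding a neighborhood of $x$ such that $e(y_a)$ converges to $e(x)$. We may take this sequence to be split, with all entries beyond the stem above $\supp x$. If its stem were a point $x'$ of the forest, continuity would give $e(x')=e(x)$, so that $x'=x$, which is impossible. Hence the stem is the missing root. By \eqref{eq-converge}, such $x$ and $(y_a)$ exist exactly when (E3) fails.
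\end{proof}

Although (E1) is automatic on the infinite forest, it is not automatic on a finite one. It is the condition that allows a finite map to be extended.

\begin{lemma}\label{lem-extend}
Let $e:F(\alpha,3n)\rightarrow F(\gamma)$ be a canonical map satisfying \textup{(E1)}. There is a map $\hat e:F(\alpha)\rightarrow F(\gamma)$ with the following property. If a triple in $F(\alpha)$ and a triple in $F(\alpha,3n)$ have the same type, then so do their images under $\hat e$ and $e$ respectively.
\end{lemma}

\begin{proof}
For a tuple of at most three points of $F(\alpha)$, we use bars to denote a tuple of the same type in $F(\alpha,3n)$. Let $i(x)$ and $l(x)$ be the tree and the size of $e(\bar x)$. On the set $\Omega=\{(x,a):x\in F(\alpha),\ a<l(x)\}$, define
\[ (x,a)\trianglelefteq(y,b)\quad\Longleftrightarrow\quad e(\bar x)(a)\leq e(\bar y)(b). \]
These definitions are independent of the choice of $(\bar x,\bar y)$, because $e$ is canonical. The relation $\trianglelefteq$ is a total preorder, since any three points can be represented together in $F(\alpha,3n)$.

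We claim that only finitely many equivalence classes of this preorder lie below a given $(x,a)$. Suppose that $(y,b)\trianglelefteq(x,a)$ and that $y'$ agrees with $y$ over $x$. Then $e(\bar y)(b)$ belongs to $e(\bar y)\res e(\bar x)$. By (E1), this set is an initial segment of both $e(\bar y)$ and $e(\bar y')$. So $(y,b)$ and $(y',b)$ are equivalent. Agreement over $x$ has finitely many classes and $b<N$, which proves the claim.

Let $\rho(x,a)\in\omega$ be the number of classes strictly below $(x,a)$, and put
\[ \hat e(x)=\big(i(x),\{\rho(x,a):a<l(x)\}\big). \]
The entries of $\hat e(x)$ and $\hat e(y)$ compare exactly as those of $e(\bar x)$ and $e(\bar y)$ do. Hence $\hat e$ has the stated property.
\end{proof}

A canonical injective map $e:F(\alpha,3n)\rightarrow F(\gamma)$ satisfying (E1) will be called
\begin{itemize}
\item \emph{$ord$-admissible} if it is increasing;
\item \emph{$cl$-admissible} if it is increasing and satisfies (E2);
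\item \emph{$top$-admissible} if it satisfies (E2) and (E3).
\end{itemize}

\begin{proposition}\label{prop-finite}
Let $k\geq2$ and $M=N\cdot\max\{k,|F(\alpha,3n)|\}$. The following are equivalent.
\begin{itemize}
\item[(i)] $\gamma\rightarrow_*(\alpha,k)^2$.
\item[(ii)] For every canonical coloring of the finite set $F(\gamma,M)$, there is a blue set of size $k$ or a $*$-admissible map $F(\alpha,3n)\rightarrow F(\gamma,M)$ with red image.
\end{itemize}
In particular, \textup{(i)} is decidable, uniformly in $\alpha$, $\gamma$ and $k$.
\end{proposition}

\begin{proof}
Since $M\geq2N$, restriction is a bijection from the canonical colorings of $F(\gamma)$ to those of $F(\gamma,M)$. Fix a canonical coloring of $F(\gamma)$. Since $M\geq kN$, it has a blue set of size $k$ if and only if its restriction does. It remains to compare the red alternatives.

Suppose that there is a red $*$-copy of $\alpha$. By Lemma \ref{lem-canon}(b), some canonical $*$-embedding has red image. By Lemma \ref{lem-conditions}, its restriction to $F(\alpha,3n)$ is $*$-admissible. The image of this restriction involves at most $M$ integers, and renumbering them in increasing order moves it into $F(\gamma,M)$ without changing any types.

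Conversely, let $e$ be $*$-admissible with red image, and let $\hat e$ be given by Lemma \ref{lem-extend}. Then $\hat e$ is canonical and injective, and its image is red. It is increasing if $e$ is, and it inherits (E2) and (E3) in the same way. By Lemma \ref{lem-conditions}, it is a $*$-embedding. In the closed case, we use here that a continuous increasing map between ordinals is a homeomorphism onto its image.
\end{proof}

\section{An algorithm}

Two more lemmas are needed for Theorem \ref{thm-algorithm}. The first reduces the infinitely many ordinals below a limit to a single one.

\begin{lemma}\label{lem-limit}
Let $\omega\leq\alpha<\omega^\omega$, let $k\geq2$, and let $\gamma$ be a limit ordinal with $\omega<\gamma<\omega^\omega$. From these data one can compute an infinite ordinal $\gamma'<\gamma$ such that
\[ R^*(\alpha,k)<\gamma\quad\Longleftrightarrow\quad\gamma'\rightarrow_*(\alpha,k)^2. \]
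\end{lemma}

\begin{proof}
Write $\gamma=\delta+\omega^{j+1}$, where $\delta$ is zero or a sum of powers of $\omega$ with exponents at least $j+1$. The ordinals $\gamma_c=\delta+\omega^j\cdot c+1$ with $1\leq c<\omega$ are infinite and cofinal in $\gamma$. The forest $F(\gamma_c)$ consists of the trees coming from $\delta$, which we call \emph{old}, followed by $c$ \emph{new} trees, each a copy of $T_j$. All of these have their roots.

Let $L$ be the maximum of $3$, $k$ and the number of levels of $F(\alpha)$. Let $Q$ be the number of canonical colorings of $F(\gamma_2)$. Compute an integer $C$ such that every partition of the pairs of a $C$-element set into $Q$ classes has a homogeneous set of size $L$. We show that $\gamma'=\gamma_C$ works. It suffices to assume that $\gamma_C\nrightarrow_*(\alpha,k)^2$ and to deduce that $\gamma_c\nrightarrow_*(\alpha,k)^2$ for every $c$.

Let $\cc$ be a canonical coloring of $F(\gamma_C)$ with no red $*$-copy of $\alpha$ and no blue set of size $k$. Any two new trees, together with the old ones, carry a canonical coloring of $F(\gamma_2)$. Choose a set $I$ of $L$ new trees all of whose pairs give the same coloring. Since $L\geq3$, the individual trees of $I$, together with the old ones, also all give the same coloring of $F(\gamma_1)$.

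We now color a pair in $F(\gamma_c)$ as follows. Move the new trees that it meets into $I$, keeping their order, and apply $\cc$. By the choice of $I$, the result does not depend on how they are moved. Consequently, any subset of $F(\gamma_c)$ that meets at most $L$ new trees can be moved into $F(\gamma_C)$ by a map preserving colors and order. This map is also a homeomorphism onto its image, since trees are clopen.

A blue set of size $k$ meets at most $L$ trees. By Lemma \ref{lem-canon}(b), a red $*$-copy of $\alpha$ contains another one that meets at most $L$ trees. Either set could be moved into $F(\gamma_C)$, contrary to the choice of $\cc$. Hence $\gamma_c\nrightarrow_*(\alpha,k)^2$.
\end{proof}

The second lemma supplies the starting point. As in Larson's proof \cite{Lar73} of the partition theorem for $\omega^\omega$, we apply Ramsey's theorem to the lengths of the blocks in which two sequences interlace.

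\begin{lemma}\label{lem-start}
For all integers $n\geq1$ and $k\geq2$, there is an integer $N$ such that $\omega^N+1\rightarrow_{cl}(\omega^n+1,k)^2$.
\end{lemma}

\begin{proof}
We identify $\omega^N+1$ with $T_N$. A \emph{form} is a word $w$ with $p$ letters $X$ and $q$ letters $Y$, where $0\leq p\leq q$ and $1\leq q\leq n$. Given integers $\mu_0<\dots<\mu_q$, we say that a pair $(s,t)$ \emph{has form $w$ over} $(\mu_0,\dots,\mu_q)$ if
\[ s=r\cup X_1\cup\dots\cup X_p\quad\text{and}\quad t=r\cup Y_1\cup\dots\cup Y_q, \]
where
\begin{itemize}
\item $|r|=\mu_0$, and the blocks $X_a$ and $Y_a$ have size $\mu_a-\mu_{a-1}$;
\item $r<X_1<\dots<X_p$ and $r<Y_1<\dots<Y_q$;
\item the $p+q$ blocks are linearly ordered by $<$, and spell $w$ in this order.
\end{itemize}
The type of such a pair is determined by $w$ and $(\mu_0,\dots,\mu_q)$.

Let $N$ be large, and consider a canonical coloring of $T_N$ with no red closed copy of $\omega^n+1$. We shall find a blue set of size $k$.

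Given $0\leq l_0<\dots<l_n\leq N$, define $e:T_n\rightarrow T_N$ as follows. Put $\nu(s)=\sum_{a\in s}2^a$ and $e(\emptyset)=\{0,\dots,l_0-1\}$. If $s$ is a child of $s'$, let $e(s)$ be the union of $e(s')$ and the block of $l_{|s|}-l_{|s|-1}$ consecutive integers starting at $N\nu(s)$. The function $\nu$ is injective and increases along branches. On the children of any point, it increases and tends to infinity. Thus the blocks are disjoint, and $e$ is increasing and continuous.

The image of $e$ is a closed copy of $\omega^n+1$, so it contains a blue pair. This pair has some form $w$ over $(l_d,\dots,l_{d+q})$ for some $d$. Assign one such $(d,w)$ to the set $\{l_0,\dots,l_n\}$. The number of possible values depends only on $n$. So, if $N$ is large enough in terms of $n$ and $k$, the finite Ramsey theorem gives a set $\Lambda\subseteq\{0,\dots,N\}$ of size $(k+2)n+1$ all of whose $(n+1)$-element subsets receive the same $(d,w)$.

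Discard the first $n$ and the last $n$ elements of $\Lambda$, and choose $m_0<\dots<m_{kq}$ among the rest. Any increasing $(q+1)$-tuple of the $m_a$ occurs as $(l_d,\dots,l_{d+q})$ for some subset of $\Lambda$. Therefore every pair that has form $w$ over such a tuple is blue.

We now build the blue set from a set $r$ of size $m_0$ and, for each stage $1\leq i\leq k$, from blocks $X^i_1,\dots,X^i_p$ and $Y^i_1,\dots,Y^i_q$. The blocks $X^i_a$ and $Y^i_a$ have size $m_{(i-1)q+a}-m_{(i-1)q+a-1}$, with one exception: if $p=q$, then $X^i_q$ has size $m_{kq}-m_{iq-1}$. Place $r$ first, and then the blocks of stage $1$ in the order given by $w$. For $i=1,\dots,k-1$ in turn, insert the blocks of stage $i+1$, in the order given by $w$, immediately after $Y^i_q$. Realize this arrangement by successive intervals of integers, and set
\[ s_i=r\cup\bigcup_{h<i}\big(Y^h_1\cup\dots\cup Y^h_q\big)\cup X^i_1\cup\dots\cup X^i_p . \]
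The size of $s_i$ is $m_{(i-1)q+p}$ if $p<q$, and $m_{kq}$ if $p=q$.

Let $i<j$. The sets $s_i$ and $s_j$ share their first $m_{(i-1)q}$ entries. No block $X^i_a$ separates $Y^i_q$ from the blocks of later stages, so we may regard $Y^i_q$ and the rest of $s_j$ as a single block. Hence $(s_i,s_j)$ has form $w$ over
\[ \big(m_{(i-1)q},\dots,m_{iq-1},|s_j|\big). \]
It follows that $\{s_1,\dots,s_k\}$ is a blue set of size $k$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm-algorithm}]
If $\alpha$ is finite, all three numbers equal a finite Ramsey number, which is found by exhaustive search. Let $\alpha$ be infinite. Call $\gamma$ \emph{large} if $\gamma\rightarrow_*(\alpha,k)^2$. No finite ordinal is large, and every ordinal above a large one is large. By Proposition \ref{prop-finite}, we can test whether an infinite $\gamma<\omega^\omega$ is large.

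Test $\omega^N+1$ for $N=1,2,\dots$ until a large ordinal $\gamma$ is found. This search ends by Lemma \ref{lem-start}, because $\alpha$ is an initial segment of some $\omega^n+1$ and a closed copy is a copy of all three kinds. Then repeat the following step.
\begin{itemize}
\item If $\gamma=\omega$, return $\gamma$.
\item Otherwise, let $\gamma'$ be the predecessor of $\gamma$ if there is one, and the ordinal given by Lemma \ref{lem-limit} if $\gamma$ is a limit. If $\gamma'$ is large, replace $\gamma$ by $\gamma'$. If not, return $\gamma$.
\end{itemize}
The successive values of $\gamma$ form a decreasing sequence of ordinals, so the procedure stops. The ordinal returned is large and no smaller ordinal is large. Hence it equals $R^*(\alpha,k)$.
\end{proof}

\section{A lower bound}

We turn to Theorem \ref{thm-value}. The forest $F(\omega^2\cdot4+1)$ consists of four copies of $T_2$. In the $i$-th tree, let $x_i$ be the root, let $B_i$ be the level of size one and let $A_i$ be the level of size two. The forest $F(\omega^2\cdot4)$ is obtained by deleting $x_4$.

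As a space, $\omega\cdot2$ is the disjoint sum of a convergent sequence, with its limit, and a countably infinite discrete space.

\begin{lemma}\label{lem-lower}
$\omega^2\cdot4\nrightarrow_{top}(\omega\cdot2,3)^2$.
\end{lemma}

\begin{proof}
Color the following pairs blue and all others red.
\begin{enumerate}
\item Each point of $B_1\cup\dots\cup B_4$ with each of its children.
\item Each of $x_1,x_2,x_3$ with each point of $A_1\cup A_2\cup A_3$.
\item Each point of $\{x_1,x_2\}\cup B_3$ with each point of $A_4$.
\item The point $x_3$ with each point of $B_4$.
\item The point $(i,\{m\})$ with the point $(j,\{m'\})$, whenever $m<m'$ and
\[ (i,j)\in\{(1,2),\ (2,3),\ (3,1),\ (2,4),\ (4,1)\}. \]
\end{enumerate}

We first check that there is no blue triangle. The blue neighbors of a point of $A_1\cup A_2\cup A_3$ are its parent and $x_1,x_2,x_3$. The blue neighbors of a point of $A_4$ are its parent and the points of $\{x_1,x_2\}\cup B_3$. Both of these sets are red, so no blue triangle meets any $A_i$. Outside the $A_i$, the points $x_1$ and $x_2$ have no blue neighbors, and those of $x_3$ form the red set $B_4$. Thus all edges of a blue triangle would come from (5). Its vertices would lie in $B_1$, $B_2$ and one of $B_3$, $B_4$, and their entries would satisfy $m<m'<m''<m$, which is absurd.

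Now suppose that $Y$ is a red topological copy of $\omega\cdot2$. By (1), its non-isolated point is a root $x_i$ with $i\leq3$. By (2), $Y$ misses $A_1\cup A_2\cup A_3$, and hence $Y\cap B_i$ is infinite. By (3), $Y$ also misses $A_4$: use $x_i$ if $i\leq2$, and a point of $Y\cap B_3$ if $i=3$.

Some infinite subset of $Y$ does not accumulate at $x_i$, whereas every infinite subset of $B_i$ does. So $Y\cap B_j$ is infinite for some $j\neq i$. If $(i,j)=(3,4)$, then (4) gives a blue pair in $Y$. In every other case, (5) does.
\end{proof}

\section{A matching upper bound}

Throughout this section, suppose that a canonical coloring of $F(\omega^2\cdot4+1)$ has no blue triangle and no red topological copy of $\omega\cdot2$. We record the coloring in a directed graph on levels, following the method of \cite{Mer19,KS21}; see also \cite{DGKST26}. Here the word \emph{level} refers only to the eight sets $A_i$ and $B_i$.

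For levels $S$ and $T$ in different trees, write $S\rightarrow T$ if the pairs $\{s,t\}$ with $s\in S$, $t\in T$ and $\supp s<\supp t$ are blue. All of these pairs have the same color. Call $S$ and $T$ \emph{adjacent} if $S\rightarrow T$ or $T\rightarrow S$.

Similarly, a root has the same color to all points of a level. Let $D_i$ be the set of levels that are blue to $x_i$. A level of the $i$-th tree is \emph{free} if it does not belong to $D_i$.

Parts (a)--(d) of the next lemma are close to restrictions found in \cite[Lemma 4.3]{Mer19} and \cite[Section 4]{KS21}. Part (e) applies whichever of the two trees comes first, and this is where the topological problem differs from the closed one.

\begin{lemma}\label{lem-rules}
The following hold.
\begin{itemize}
\item[(a)] Each $D_i$ contains at most one level of each tree.
\item[(b)] No level $S$ outside the $i$-th tree has both $S\rightarrow A_i$ and $S\rightarrow B_i$.
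\item[(c)] There are no levels with $S\rightarrow T$, $T\rightarrow W$ and $S\rightarrow W$.
\item[(d)] No two members of $D_i$ are adjacent.
\item[(e)] A free level $S$ of the $i$-th tree is adjacent to every level $T\notin D_i$ of another tree.
\end{itemize}
\end{lemma}

\begin{proof}
Since there is no blue triangle, an infinite sequence all of whose pairs have the same type is red. Fix a tree and an integer $m$. The point with support $\{m\}$, its children, and the points with supports $\{m'\}$ for $m'>m$ together form a copy of $\omega\cdot2$. This copy contains a blue pair, which cannot lie within one level. Thus, in every tree, the two levels are joined by blue pairs with arbitrarily large entries. A failure of (a) or (b) would give such a pair a common blue neighbor.

If (c) fails, take points of $S$, $T$ and $W$ with successive supports. If (d) fails, take $x_i$ and a blue pair joining the two levels. In both cases we obtain a blue triangle.

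Suppose that (e) fails. Choose $s_a\in S$ and $t_a\in T$ with
\[ \supp s_0<\supp t_0<\supp s_1<\supp t_1<\cdots. \]
Then $\{x_i\}\cup\{s_a,t_a:a<\omega\}$ is red. The $s_a$ converge to $x_i$, while the $t_a$ form a discrete set in another tree. So this set is a topological copy of $\omega\cdot2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-cycles}
No four levels are pairwise adjacent. Moreover, if $S$ and $T$ are each adjacent to both $A_i$ and $B_i$, then $S$ and $T$ are not adjacent.
\end{lemma}

\begin{proof}
Every tournament on four vertices contains a transitive triangle, so the first claim follows from Lemma \ref{lem-rules}(c). For the second, suppose that $S\rightarrow T$. By Lemma \ref{lem-rules}(c), a level $W$ adjacent to both $S$ and $T$ must complete a directed cycle, so that $T\rightarrow W$. Hence $T\rightarrow A_i$ and $T\rightarrow B_i$, contrary to Lemma \ref{lem-rules}(b).
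\end{proof}

By Lemma \ref{lem-rules}(a), every tree has a free level. Call a tree \emph{single} if it has exactly one, and \emph{double} otherwise.

\begin{lemma}\label{lem-single}
The free level of a single tree is adjacent to every free level of every other tree.
\end{lemma}

\begin{proof}
Let the $j$-th tree be single, with free level $S$ and other level $S'\in D_j$. Let $T$ be a free level of the $i$-th tree, where $i\neq j$. If $T\notin D_j$, then Lemma \ref{lem-rules}(e) applies directly. If $T\in D_j$, then $T$ and $S'$ are not adjacent, by Lemma \ref{lem-rules}(d). Parts (e) and (a) of that lemma now give $S'\in D_i$ and $S\notin D_i$. Another application of (e) shows that $T$ is adjacent to $S$.
\end{proof}

\begin{lemma}\label{lem-double}
At most two trees are double.
\end{lemma}

\begin{proof}
Suppose that the $i$-th and the $j$-th trees are double. If a level $S$ of the former is not adjacent to a level $T$ of the latter, then $T\in D_i$ and $S\in D_j$ by Lemma \ref{lem-rules}(e). By Lemma \ref{lem-rules}(a), there is at most one such pair $(S,T)$. In particular, some level of the $j$-th tree is adjacent to both levels of the $i$-th.

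Now suppose that three trees are double, with indices $i$, $j$ and $h$. Choose a level $P$ of the $j$-th tree and a level $Q$ of the $h$-th tree, each adjacent to both levels of the $i$-th tree. By Lemma \ref{lem-cycles}, $(P,Q)$ is the unique non-adjacent pair between the $j$-th and the $h$-th trees.

By symmetry, there is a non-adjacent pair between any two of the three trees. So there are levels $P'$ of the $j$-th tree and $Q'$ of the $h$-th tree, each of which is non-adjacent to some level of the $i$-th tree. Then $P'\neq P$. By the first paragraph, $P',Q'\in D_i$, so Lemma \ref{lem-rules}(d) shows that $P'$ and $Q'$ are not adjacent. This contradicts the uniqueness of $(P,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-value}]
Lemma \ref{lem-lower} gives $R^{top}(\omega\cdot2,3)\geq\omega^2\cdot4+1$. If the inequality were strict, Lemma \ref{lem-canon}(a) would provide a coloring as at the beginning of this section. By Lemma \ref{lem-double}, at least two of its four trees are single.

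If all four are single, their free levels are pairwise adjacent by Lemma \ref{lem-single}. Otherwise, take two single trees and a double tree. By Lemma \ref{lem-single}, the free levels of the two single trees are adjacent to each other and to both levels of the double tree. Each alternative contradicts Lemma \ref{lem-cycles}.
\end{proof}

\end{document}
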